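\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hip}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cob}{\mathbf{b}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
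\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\begin{center}
{\LARGE\bf Periods of arbitrary algebraic cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be any algebraic cycle of middle dimension in a smooth complete intersection of $\P^N$. From free resolutions of its components we build a rational form whose residue is the primitive part of $[Z]$. The equality holds in de Rham cohomology itself, and not only in the Jacobian ring. We deduce a residue formula for all periods of $Z$, for forms with poles of any order. The same construction gives the homology class of every cycle on every complex projective scheme. For families of odd dimensional complete intersections it gives the derivative of the Abel--Jacobi invariant.
\end{abstract}

\section{Introduction}

An algebraic cycle is given by equations, while its cohomology class is defined by integration. Villaflor \cite[Theorems 1.1 and 1.2]{V1} showed how to pass from the first to the second when $X=\{F=0\}$ is a smooth hypersurface of even dimension $n$ and $Z=\{f_1=\cdots=f_{\frac n2+1}=0\}\subseteq X$ is a complete intersection. If $F=\sum f_ig_i$, the primitive part of $[Z]$ is an explicit multiple of the $(\frac n2,\frac n2)$ component of a Griffiths residue, whose numerator is the Jacobian determinant of the $f_i,g_i$. He also obtained the periods over $Z$ of the forms with a pole of order $\frac n2+1$. We remove the restrictions on $Z$, on $X$ and on the order of the pole, and we show that there is no need to take a Hodge component.

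Let $F_1,\ldots,F_r\in S:=\C[x_0,\ldots,x_N]$ be homogeneous of degrees $d_j\ge1$, and let $X\subsetneq\P^N$ be their zero scheme. Put
$$
W:=\sum_{j=1}^ry_jF_j,\qquad E:=\sum_{i=0}^N x_i\frac{\partial}{\partial x_i}-\sum_{j=1}^r d_jy_j\frac{\partial}{\partial y_j},\qquad R:=\sum_{j=1}^r y_j\frac{\partial}{\partial y_j}.
$$
The quotient of $(\C^{N+1}\setminus0)\times(\C^r\setminus0)$ by the torus generated by $E$ and $R$ is a $\P^{r-1}$-bundle $\pi:\bP\to\P^N$. Let $Y:=\{W=0\}\subseteq\bP$, $U:=\bP\setminus Y$ and $\Omega:=\iota_E\iota_R(dy\wedge dx)$, where $dy=dy_1\wedge\cdots\wedge dy_r$ and $dx=dx_0\wedge\cdots\wedge dx_N$. We call $P=\sum_{|a|=q}P_a(x)y^a$ \emph{admissible of weight $q$} if each $P_a$ is homogeneous of degree $\sum_j(a_j+1)d_j-N-1$. When $X$ is a smooth complete intersection of dimension $n=N-r$, the classes
$$
\omega_P:=\res\left(\frac{P\,\Omega}{W^{q+r}}\right)
$$
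span $F^{n-q}H^n_\dR(X)_\prim$ \cite{Gr,Te,Ko}. For $r=1$ one sets $y_1=1$ and gets the usual Griffiths forms.

Now let $Z\subseteq X$ be a closed subscheme of pure codimension $c$ in $\P^N$, and let $(L_\bullet,\sigma_0)$ be a finite graded free $S$-resolution of $S/I(Z)$. Following Shamash and Eisenbud, one completes $\sigma_0$ by linear algebra to a matrix $\sigma=\sum_a y^a\sigma_a$ with $\sigma^2=W$ (Lemma \ref{exist}). Let $\Lambda$ be the diagonal matrix of the degrees of a homogeneous basis of $L_\bullet$. Write $\str$ for the trace on $L_{\rm even}$ minus the trace on $L_{\rm odd}$. For $0\le j\le c$ define
$$
\tau_j:=\frac1{(2c-j)!}\sum_w\str(w),
$$
where $w$ runs over all ordered matrix products of $2c-2j$ factors $d\sigma$ and $j$ factors $\Lambda$. Finally let
\begin{equation}\label{Phi}
\kappa:=\sum_{j=1}^r\frac{dy_j}{d_j}\wedge\frac{\partial}{\partial y_j},\qquad
\beta:=\sum_{j=1}^r\frac{dy_j}{d_j}\wedge dF_j,\qquad
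\Phi_Z:=\sum_{j=0}^{c-1}\frac{(c-j-1)!}{c!}\,\beta^j\wedge\kappa\tau_j,
\end{equation}
where $\partial/\partial y_j$ differentiates the coefficients of a form. Thus $\Phi_Z$ is a polynomial $(2c+1)$-form. We extend it to cycles by linearity. As in \cite{V1}, classes of codimension $k$ carry a factor $(\tpi)^k$, and $\theta$ is the hyperplane class.

\begin{thm}\label{A}
Let $X\subseteq\P^N$ be a smooth complete intersection of even dimension $n=N-r\ge2$. Let $Z$ be any $\frac n2$-dimensional algebraic cycle of $X$, so that $c=\frac n2+r$, and write $\Phi_Z=P_Z\,dy\wedge dx$. Then $P_Z$ is admissible of weight $\frac n2$, and
$$
[Z]=\frac{\deg(Z)}{\deg(X)}\,\theta^{\frac n2}+(-1)^c(c-1)!\,\res\left(\frac{P_Z\,\Omega}{W^c}\right)\in H^n_\dR(X).
$$
More generally, if $S/I(Z)$ is replaced by any finitely generated graded $S/I(X)$-module, with the same $c$, then the last term is the primitive part of $\ch_{\frac n2}$ of the associated sheaf on $X$.
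\end{thm}

To state the period formula, let $s:=N+r$, $(z_1,\ldots,z_s):=(y_1,\ldots,y_r,x_1,\ldots,x_N)$, $\partial_i:=\partial/\partial z_i$ and $W_i:=\partial_iW$. After a general linear change of the $x_i$,
\begin{equation}\label{gen}
\Sigma:=\{W_1=\cdots=W_{s-1}=0\}\subseteq\bP\ \text{ is finite},\qquad \Sigma\cap\{W_s=0\}=\varnothing,\qquad W_1\cdots W_s\not\equiv0.
\end{equation}
If $h\Omega$ is a rational form on $\bP$ with poles only along the $W_i$, we denote by $\Res(h)$ the sum of its Grothendieck residues at the points of $\Sigma$, with respect to $(W_1,\ldots,W_{s-1})$. For $a\in\N^s$ consider the differential operator
$$
\mathsf T^a:=\left(W_1^{-1}\partial_1\right)^{a_1}W_1^{-1}\circ\cdots\circ\left(W_s^{-1}\partial_s\right)^{a_s}W_s^{-1}.
$$

\begin{thm}\label{B}
Let $X$ and $Z$ be as in Theorem \ref{A}, in coordinates satisfying \eqref{gen}. Let
$$
J_Z:=\frac1{s!}\sum_{\varrho\in\mathfrak S_s}\mathrm{sgn}(\varrho)\,\str\left(\partial_{\varrho(1)}\sigma\cdots\partial_{\varrho(s)}\sigma\right),
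$$
extended to cycles by linearity. Then for every $q\ge0$ and every admissible $P$ of weight $q$,
$$
\int_Z\omega_P=(-1)^{\frac n2+1}\frac{(\tpi)^{\frac n2}}{(q+r-1)!}\sum_{|a|=q-\frac n2}\Res\left(J_Z\cdot\mathsf T^aP\right).
$$
\end{thm}

The idea behind Theorem \ref{A} is to work on the affine cone. On $\{W=1\}$ the matrix $\sigma$ is invertible, and its odd Chern character measures linking numbers with the cone over $Z$ (\S\ref{seccl}). This form does not descend to $U$. The operator $\kappa$ and the terms with $j>0$ in \eqref{Phi} correct it by an exact form so that it does (\S\ref{secmf}). Theorem \ref{B} then follows from a formula for the cup product of two residues with poles of arbitrary orders (\S\ref{secper}).

The closest earlier results are two extensions of \cite{V1}. Villaflor \cite{V2} treated complete intersection cycles in non-degenerate complete intersections of toric varieties. Favero and Kelly \cite{FK} treated all coherent sheaves on a smooth hypersurface, and found the Kapustin--Li formula \cite{KL,PV}. Both papers compute an element of the Jacobian ring, that is, the class modulo $F^{\frac n2+1}$. Such an element yields the periods with $q\le\frac n2$. The periods with $q>\frac n2$ are the ones needed to study a Hodge locus beyond first order, as Movasati did at the Fermat variety \cite{Mo}, see Corollary \ref{locus}. For hypersurfaces, Brown and Walker \cite{BW} identified primitive cohomology with the periodic cyclic homology of matrix factorizations, compatibly with Chern characters. The case $r=1$ of Theorem \ref{A} can be regarded as an explicit form of this compatibility.

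Several of our tools are borrowed. The use of a matrix factorization as a class in $K^1$ of the Milnor fibre is due to Buchweitz and van Straten \cite{BvS}. Higher homotopies are viewed as a factorization of $W$ in \cite{BuW}. The $\tau_j$ are components of an equivariant Chern character in the style of Quillen \cite{Qu}. Our cup product formula extends that of Carlson and Griffiths \cite{CG}, and is modelled on K.~Saito's higher residue pairings \cite{Sa}. Formulas for the fundamental class in local Hodge cohomology, in terms of a resolution, go back to \cite{ALJ}.

For the cycle class no hypothesis on $X$ is needed at all. For arbitrary $F_1,\ldots,F_r$,
$$
\Theta_Z:=(-1)^c(c-1)!\,\frac{\iota_E\iota_R\Phi_Z}{W^c}
$$
is a regular $(2c-1)$-form on $U$. By Alexander duality, the class of $Z$ in $H_{2N-2c}(X,\C)$ is determined by its intersection numbers with the chains of $\P^N$ whose boundary avoids $X$. Such a boundary can always be lifted to $U$.

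\begin{thm}\label{C}
Let $X\subsetneq\P^N$ be any closed subscheme, given by any equations $F_1,\ldots,F_r$. Let $Z$ be any cycle on $X$, of codimension $c$ in $\P^N$. If $\Gamma$ is a $2c$-chain of $\P^N$ and $\partial\Gamma=\pi_*\gamma$ for a cycle $\gamma$ of $U$, then
$$
(\tpi)^c\,Z\cdot\Gamma=\int_\gamma\Theta_Z+\deg(Z)\left(\int_\Gamma\theta^c+\int_\gamma\Upsilon\right).
$$
Here $\theta$ is the Fubini--Study form, and the form $\Upsilon$, given in \eqref{Ups}, does not depend on $Z$. In particular, if $\deg(Z)=0$ then $\Theta_Z$ is closed and its coboundary is $[Z]\in H^{2c}(\P^N,\P^N\setminus X)$.
\end{thm}

On an odd dimensional complete intersection the interesting periods are Abel--Jacobi integrals. They are transcendental, but the same form $\Phi_Z$ computes their derivatives, provided that $d$ also acts on the parameters.

\begin{thm}\label{D}
Let $T$ be a smooth connected affine variety. Let $F_1,\ldots,F_r\in\cO(T)[x]$ define a smooth family $X\to T$ of complete intersections of dimension $n=N-r=2p-1$. Let $Z$ be a cycle of codimension $p$ in $X$, whose components dominate $T$ and whose general fibre has degree zero. After shrinking $T$, choose \'etale coordinates $t_i$, form $\Phi_Z$ with $c=p+r$, and write
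$$
\Phi_Z=\sum_iP_i\,dt_i\wedge dy\wedge dx+(\text{terms with at least two }dt_i).
$$
Then the normal function of $Z$, with values in $H^n(X_t,\C)/(F^p+(\tpi)^pH^n(X_t,\Z))$, has local holomorphic lifts $\tilde\nu(t)\in H^n(X_t,\C)$ whose Gauss--Manin derivative is
$$
\nabla\tilde\nu=\pm(c-1)!\sum_i dt_i\otimes\omega_{P_i}.
$$
The sign depends only on $n$ and $r$.
\end{thm}

\section{Matrix factorizations}\label{secmf}

In \S\ref{secmf}, \S\ref{seccl} and \S\ref{secC} the $F_j$ are arbitrary. We also allow coefficients in $\cO(T)$, for $T$ smooth, connected and affine, so that $S=\cO(T)[x]$ and forms may involve differentials on $T$. This is needed only for Theorem \ref{D}.

We call the eigenvalues of the Lie derivatives $\mathcal L_E$ and $\mathcal L_R$ the \emph{$E$-degree} and the \emph{weight}. Thus $W$ has $E$-degree $0$ and weight $1$. A rational form descends to $\bP$ if it has $E$-degree and weight $0$ and is killed by $\iota_E$ and $\iota_R$.

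Let $G$ be a graded $S$-module killed by $F_1,\ldots,F_r$, with a finite graded free resolution $(L_\bullet,\sigma_0)$. The next lemma is due to Shamash \cite{Sh} and Eisenbud \cite[\S7]{Ei}. We recall the proof because of the last assertion.

\begin{lemma}\label{exist}
There are endomorphisms $\sigma_a$ of $L_\bullet$, for $a\in\N^r\setminus0$, of homological degree $2|a|-1$ and internal degree $\sum a_jd_j$, such that $\sigma:=\sum_{a\in\N^r}y^a\sigma_a$ satisfies $\sigma^2=W$. If the list $F_1,\ldots,F_r$ is enlarged by further forms killing $G$, the $\sigma_a$ already chosen can be kept.
\end{lemma}

\begin{proof}
For $|a|=1$ take null homotopies of the multiplications by the $F_j$. Let $k\ge2$, and suppose that $\sigma'=\sum_{|a|<k}y^a\sigma_a$ satisfies $\sigma'^2\equiv W$ modulo $(y)^k$. Since $\sigma'^2-W$ commutes with $\sigma'$, its coefficients of weight $k$ commute with $\sigma_0$. They are chain maps of homological degree $2k-2>0$ of a free resolution, so they are null homotopic. Homotopies for their negatives are the required $\sigma_a$ with $|a|=k$. The equation for $\sigma_a$ involves only those $\sigma_b$ with $b_j\le a_j$ for all $j$, which gives the last assertion.
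\end{proof}

Fix $c\ge1$, and define $\tau_j$, $\Phi$ and $\Theta$ from $\sigma$ as in the introduction.

\begin{lemma}\label{tau}
The form $\tau_j$ is closed, of $E$-degree $0$ and weight $c-j$. Moreover
$$
dW\wedge\tau_0=0,\qquad \iota_E\tau_j=-dW\wedge\tau_{j+1}\quad(0\le j<c).
$$
If $G=S/I(Z)$, with $Z$ of pure codimension $c$ and dominating $T$, then $\tau_c=(-1)^c\deg(Z)$, the degree being that of the general fibre.
\end{lemma}

\begin{proof}
The entries of $d\sigma$ and $\Lambda$ are closed. Homogeneity of the $\sigma_a$ means that
\begin{equation}\label{hom}
\iota_Ed\sigma=\sigma\Lambda-\Lambda\sigma,
\end{equation}
so the diagonal entries of every product $w$ have $E$-degree $0$. A product containing $2k$ factors $d(y^a\sigma_a)$ has homological degree $2\sum|a|-2k$. Its supertrace vanishes unless $\sum|a|=k$, which gives the weight.

For a matrix $\xi$ of $m$-forms put $\delta\xi:=\sigma\xi-(-1)^m\xi\sigma$. Both $\delta$ and $\iota_E$ are antiderivations for the grading by form degree. Let $K:=d\sigma+u\Lambda$, with $u$ a formal variable. By \eqref{hom} and $\sigma\,d\sigma+d\sigma\,\sigma=dW$ we have $(\delta-u\iota_E)K=dW$. As $dW$ is a scalar $1$-form,
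$$
(\delta-u\iota_E)e^K=dW\wedge e^K.
$$
Let $\xi$ be a product of factors $d\sigma$ and $\Lambda$. If its form degree is even, $\delta\xi$ interchanges $L_{\rm even}$ and $L_{\rm odd}$. If it is odd, $\str(\xi\sigma)=-\str(\sigma\xi)$. In both cases $\str(\delta\xi)=0$. Hence $-u\,\iota_E\str e^K=dW\wedge\str e^K$. The two identities follow, because $\tau_j$ is the $(2c-2j)$-form part of the coefficient of $u^j$ in $\str e^K$.

Finally, the numerator of the Hilbert series of $S/I(Z)$ is $\str(v^\Lambda)=(1-v)^ch(v)$, with $h(1)=\deg(Z)$. Put $v=e^u$ and take the coefficient of $u^c$.
\end{proof}

\begin{prop}\label{descent}
There is an exact polynomial form $\mu$, of $E$-degree $0$ and weight $c-1$, such that
$$
-\iota_E\Phi=\tau_0-\frac{\tau_c}{c!}\,\beta^c+dW\wedge\mu.
$$
\end{prop}

\begin{proof}
The operator $\kappa$ is an antiderivation. Checking on functions and on differentials of coordinates, we find
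$$
d\kappa+\kappa d=0,\qquad \iota_E\kappa+\kappa\iota_E=-\mathcal L_R.
$$
Also $\kappa(dW)=\beta$, $d\beta=\kappa\beta=0$ and $\iota_E\beta=-dW$. The form $\rho_j:=\beta^j\wedge\tau_j$ has weight $c$. By Lemma \ref{tau}, for $j<c$,
$$
\iota_E\rho_j=-dW\wedge\nu_j,\qquad\text{where }\ \nu_j:=j\beta^{j-1}\wedge\tau_j+\beta^j\wedge\tau_{j+1}.
$$
Therefore
$$
-\iota_E\kappa\rho_j=c\rho_j+\kappa\iota_E\rho_j=(c-j)\rho_j-\rho_{j+1}+dW\wedge\kappa\nu_j.
$$
Multiply by $(c-j-1)!/c!$ and sum over $0\le j<c$. The sum telescopes to the stated identity, with $\mu=\sum_j\frac{(c-j-1)!}{c!}\kappa\nu_j$. Each $\nu_j$ is closed, so $\mu$ is closed. For $c=1$ it is zero, and for $c>1$ it equals $d\iota_R\mu/(c-1)$.
\end{proof}

\section{Cycle class map and residues}\label{seccl}

The map $\pi:U\to\P^N\setminus X$ is a bundle of affine spaces, hence a homotopy equivalence. Consider a closed form $\phi$ on $\P^N$ and a form $\psi$ on $U$ with $d\psi=-\pi^*\phi$. The pair $(\phi,\psi)$ defines a class in $H^*(\P^N,\P^N\setminus X)$, whose value on a chain $\Gamma$ with $\partial\Gamma=\pi_*\gamma$ is $\int_\Gamma\phi+\int_\gamma\psi$. The \emph{coboundary} $\cob\psi$ of a closed form $\psi$ is the class of $(0,\psi)$. We use the same conventions for other pairs of spaces.

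\begin{dfn}
Let $X$ be a smooth complete intersection and $\psi$ a top form on $U$. Its \emph{residue} $\res\psi\in H^n(X)$ is defined by $\cob\psi=[X]\cup\res\psi$, where $[X]\in H^{2r}(\P^N,\P^N\setminus X)$ is the Thom class. Equivalently, $(\tpi)^r\int_\delta\res\psi$ is the integral of $\psi$ over a lift of the tube around $\delta$. A residue is killed by the Gysin map to $\P^N$, so it is primitive.
\end{dfn}

We use the following facts about local Chern characters \cite{AH1,AH2,BFM}. Let $(L_\bullet,\sigma_0)$ be a bounded complex of vector bundles on a smooth variety $V$, exact outside a closed subvariety $X$. It has a class in the topological $K$-group $K(V,V\setminus X)$. This is the difference $L_{\rm even}-L_{\rm odd}$, trivialized outside $X$ by $\sigma_0+h$ for any contracting homotopy $h$. Its Chern character $\ch^X(L_\bullet)\in H^*(V,V\setminus X)$ commutes with pull-back, and:
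\begin{itemize}
\item[(a)] if $L_\bullet$ resolves $\cO_Z$, with $Z$ of pure codimension $c$, then $\ch_c^X(L_\bullet)=[Z]$;
\item[(b)] if $X$ is smooth with normal bundle $\mathcal N$, and $L_\bullet$ resolves a coherent sheaf $\mathcal G$ on $X$, then $\ch^X(L_\bullet)=[X]\cup\ch(\mathcal G)\,\mathrm{td}(\mathcal N)^{-1}$.
\end{itemize}

Return to the setting of \S\ref{secmf}. Let $V:=T\times\C^{N+1}$, let $\widehat X\subseteq V$ be the cone over $X$, and let $M:=\{W=1\}\subseteq V\times\C^r$. Then $M\to V\setminus\widehat X$ is a bundle of affine spaces, and $M\to U$ is a $\C^\times$-bundle. Put
$$
\alpha:=\iota_R\beta=\sum_j\frac{y_j}{d_j}\,dF_j,\qquad\text{so that }\ d\alpha=\beta,\quad\iota_E\alpha=W,\quad\iota_R\beta^c=c\,\alpha\wedge\beta^{c-1}.
$$

\begin{prop}\label{cone}
The form $\Theta+(-1)^c\tau_c\,\alpha\wedge\beta^{c-1}$ is closed on $M$, and its coboundary is $\ch_c^{\widehat X}(L_\bullet)\in H^{2c}(V,V\setminus\widehat X)$.
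\end{prop}

\begin{proof}
Apply $\iota_R$ to Proposition \ref{descent} and restrict to $M$, where $\iota_R(dW\wedge\mu)=\mu$. We see that the form in the statement equals $(-1)^c(c-1)!\,\iota_R\tau_0$ up to an exact form.

Let $A:L_{\rm odd}\to L_{\rm even}$ and $B:L_{\rm even}\to L_{\rm odd}$ be the blocks of $\sigma$. Where $W\ne0$ put $\xi:=dA\cdot A^{-1}$. Then $d\xi=\xi^2$ and $\tr\xi^{2c}=0$, so $\tr\xi^{2c-1}$ is closed. From $B=WA^{-1}$ we get $dA\,dB=-dW\wedge\xi-W\xi^2$, and hence
$$
\tau_0=\frac2{(2c)!}\tr(dA\,dB)^c=\frac{(-1)^c}{(2c-1)!}\,W^{c-1}dW\wedge\tr\xi^{2c-1}.
$$
Consequently, on $M$,
\begin{equation}\label{odd}
(-1)^c(c-1)!\,\iota_R\tau_0=\frac{(c-1)!}{(2c-1)!}\tr\xi^{2c-1}.
\end{equation}

Pull $L_\bullet$ back to the pair $(V\times\C^r,M)$, which has the same cohomology as $(V,V\setminus\widehat X)$. On $M$ the map $h:=\sum_{|a|=1}y^a\sigma_a$ is a contracting homotopy. For $v\in[0,1]$, the square of $\sigma_0+h+v(\sigma-\sigma_0-h)$ is the identity plus terms of positive homological degree, so it is invertible. The $K$-class of $L_\bullet$ is therefore $L_{\rm even}-L_{\rm odd}$, trivialized by $A$.

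Let $\chi$ be a smooth function of $W$ that is $0$ near $W=0$ and $1$ near $W=1$. Near $M$, the map $A$ carries the connection $d$ on $L_{\rm odd}$ to the connection $d-\chi\xi$ on $L_{\rm even}$. The curvature of the latter is $-d\chi\wedge\xi-\chi(1-\chi)\xi^2$. By Chern--Weil theory, $\ch_c$ is represented by the following form, which vanishes near $M$:
$$
\frac1{c!}\tr\left(d\chi\wedge\xi+\chi(1-\chi)\xi^2\right)^c=d\left(\frac1{(c-1)!}\int_0^\chi v^{c-1}(1-v)^{c-1}dv\cdot\tr\xi^{2c-1}\right).
$$
On $M$ the form inside the last parentheses is \eqref{odd}. Stokes' theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $G$ be a finitely generated graded $S/I(X)$-module, with associated sheaf $\mathcal G$, and let $c=\frac n2+r$. Then $2c+1=N+1+r$, so $\Phi=P\,dy\wedge dx$ for a polynomial $P$. By Lemma \ref{tau}, $\Phi$ has $E$-degree $0$ and weight $c$. So $P$ is admissible of weight $\frac n2$, and $\Theta=(-1)^c(c-1)!\,P\Omega/W^c$.

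Since $c>r$ we have $\beta^c=0$, hence $\alpha\wedge\beta^{c-1}=0$. Proposition \ref{cone} then says that $\cob\Theta$ and $\ch_c^X(L_\bullet)$ have the same pull-back to $(\C^{N+1}\setminus0,\C^{N+1}\setminus\widehat X)$. The normal bundle of $X$ becomes trivial on $\widehat X\setminus0$. By (b) and the Thom isomorphism, $\res\Theta$ and $\ch_{\frac n2}(\mathcal G)$ have the same image in $H^n(\widehat X\setminus0)$. By the Gysin sequence they differ by an element of $\theta\cdot H^{n-2}(X)=\C\theta^{\frac n2}$. Since $\res\Theta$ is primitive, it is the primitive part of $\ch_{\frac n2}(\mathcal G)$.

For $\mathcal G=\cO_Z$ we have $\ch_{\frac n2}(\mathcal G)=[Z]$. The coefficient of $\theta^{\frac n2}$ is found by pairing with $\theta^{\frac n2}$. \qed

\section{Preliminaries on periods}\label{secper}

In this section $X$ is a smooth complete intersection of any dimension $n=N-r\ge1$. Then $Y$ is smooth of dimension $s-2$. The variety $\widetilde X:=\pi^{-1}(X)=\{W_1=\cdots=W_r=0\}$ has dimension $N-1$, and the $\partial W/\partial x_i$ define a morphism from it to the dual projective space. A general line has finite preimage, and a general point has empty preimage. This shows that \eqref{gen} holds in general coordinates, and we assume it from now on.

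The sets $\{W_i\ne0\}$ cover $\bP$. A form $h\Omega$ with poles only along the $W_i$ is a \v Cech cocycle for this cover. Its class in $H^{s-1}(\bP,\Omega^{s-1}_\bP)$ satisfies
\begin{equation}\label{trace}
\int_\bP[h\Omega]=\pm(\tpi)^{s-1}\Res(h),
\end{equation}
with a sign depending only on $s$ (see \cite[Chapter 5, \S1]{GH} and \cite{CCD}). In particular $\Res(h)=0$ if the denominator of $h$ omits one of the $W_i$. Each local residue is an integral over a cycle, so $\Res$ also vanishes on differentials of forms with poles only along the $W_i$.

We work with formal series $\zeta=\sum_{m\le m_0}\zeta_m$, where $\zeta_m$ is a form of weight $m$ with coefficients in $\C[x,y][1/W_1\cdots W_s]$. The operators $D_i:=W_i-\partial_i$ act on coefficients and commute with each other. Since $W_i^{-1}\partial_i$ lowers the weight by one, $D_i$ has the inverse $\sum_{a\ge0}(W_i^{-1}\partial_i)^aW_i^{-1}$. For $P$ admissible of weight $k-r$ we put
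\begin{equation}\label{Psi}
\Psi:=D_1^{-1}\cdots D_s^{-1}P,\qquad\text{so that }\ \Psi_{-l}=\sum_{|a|=k+l-s}\mathsf T^aP.
\end{equation}

\begin{prop}[Cup product for poles of any order]\label{cup}
Let $P$ and $Q$ be admissible, of weights $k-r$ and $l-r$. Then
$$
\int_X\omega_P\wedge\omega_Q=\varepsilon\,\frac{(-1)^l(\tpi)^n}{(k-1)!\,(l-1)!}\,\Res(x_0\,Q\,\Psi_{-l}),
$$
where $\varepsilon=\pm1$ depends only on $n$ and $r$. If $n$ is even, then $\varepsilon=(-1)^{\frac n2+r}$.
\end{prop}

\begin{proof}
In Steps 1 to 4, $\pm$ denotes a sign that depends only on $n$ and $r$.

\emph{Step 1: passage to $Y$.} Let $j:\widetilde X\hookrightarrow Y$, and let $\res_Y$ be the residue along $Y$. Naturality of the coboundary for $(\bP,U)\to(\P^N,\P^N\setminus X)$ gives $\res_Y=j_*\pi^*\res$. On a fibre $\P^{r-1}$ of $\widetilde X\to X$, the normal bundle of $j$ is the kernel of $\cO^r\to\cO(1)$. Its top Chern number is $(-1)^{r-1}$. Therefore
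\begin{equation}\label{cayley}
\pi_*j^*j_*\pi^*=(-1)^{r-1},\qquad
\int_Y\res_Y\psi\wedge\res_Y\phi=(-1)^{r-1}(\tpi)^{2r-2}\int_X\res\psi\wedge\res\phi.
\end{equation}

\emph{Step 2: a \v Cech cochain.} Let $d_W:=d-dW\wedge$, and let $\iota_i$ be contraction with $\partial_i$. Then $d_W\iota_i+\iota_id_W=-D_i$, and $D_i$ commutes with $d_W$ and with all $\iota_j$. On forms of $E$-degree $0$, $\iota_E$ anticommutes with $d_W$. Define $\zeta^{-1}:=\iota_E(P\,dy\wedge dx)$ and
$$
\zeta^b_{i_0\ldots i_b}:=\iota_E\,(D_{i_0}^{-1}\iota_{i_0})\cdots(D_{i_b}^{-1}\iota_{i_b})(P\,dy\wedge dx).
$$
This series has $E$-degree $0$ and has poles only along $W_{i_0},\ldots,W_{i_b}$. If $\check\delta$ denotes the augmented \v Cech differential, the relations above give
\begin{equation}\label{zig}
d_W\zeta^b=\check\delta\zeta^{b-1}\quad(0\le b\le s-1),\qquad\zeta^{s-1}=\pm x_0\Psi.
\end{equation}

\emph{Step 3: a cocycle near $Y$.} Let $\zeta$ be a series of $E$-degree $0$ killed by $\iota_E$. Put
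$$
\mathsf B^+\zeta:=\sum_{m\ge1}\frac{(m-1)!}{W^m}\,\iota_R\zeta_m,\qquad
\mathsf B^-\zeta:=\sum_{m\ge0}\frac{(-W)^m}{m!}\,\iota_R\zeta_{-m}.
$$
Every term descends to $\bP$. The first sum is finite, and the second is a form on the formal completion of $\bP$ along $Y$. By Cartan's formula,
\begin{equation}\label{cartan}
\iota_R(d_W\zeta)_m=m\zeta_m-W\zeta_{m-1}-d\iota_R\zeta_m+dW\wedge\iota_R\zeta_{m-1}.
\end{equation}
Summing over $m$ we obtain
$$
\mathsf B^-d_W\zeta+d\mathsf B^-\zeta=0,\qquad
\mathsf B^+d_W\zeta+d\mathsf B^+\zeta=\frac{dW}W\wedge\iota_R\zeta_0-\zeta_0.
$$
The last form is logarithmic along $Y$, with residue $\iota_R\zeta_0|_Y=\mathsf B^-\zeta|_Y$.

Apply this to \eqref{zig}. Note that $\mathsf B^-\zeta^{-1}=0$ and $\mathsf B^+\zeta^{-1}=-(k-1)!\,P\Omega/W^k$. The first identity shows that the $\gamma^b:=\mathsf B^-\zeta^b$, with the signs of the total complex, form a \v Cech--de Rham cocycle $\gamma$ of degree $s-2$ on the formal completion. The second shows that $(k-1)!\,P\Omega/W^k$ is cohomologous to a logarithmic cocycle with residue $\pm\gamma|_Y$. Hence
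\begin{equation}\label{gam}
[\gamma|_Y]=\pm(k-1)!\,\res_Y(P\Omega/W^k).
\end{equation}

\emph{Step 4: the product.} Let $\phi:=Q\Omega/W^l$. The complex $\Omega^\bullet_\bP(*Y)/\Omega_\bP^\bullet$ is a module over the de Rham complex of the formal completion. Its submodule $\Omega_\bP^\bullet(\log Y)/\Omega_\bP^\bullet=\Omega_Y^{\bullet-1}$ is quasi-isomorphic to it. So $\gamma|_Y\wedge\res_Y\phi$ is represented by $\pm\gamma\wedge\phi$. As $\phi$ is a top form, only the function part $\gamma^{s-2}$ contributes, and only modulo $W^l$.

The connecting map to $H^{2s-2}_\dR(\bP)$ is the Gysin map, which multiplies integrals by $\pm\tpi$. To compute it, let $\bar\gamma$ be the sum of the terms with $m<l$ in $\mathsf B^-\zeta^{s-2}$. By \eqref{zig} and \eqref{cartan},
$$
\check\delta\bar\gamma=\pm x_0\sum_{m=0}^{l-1}\frac{(-W)^m}{m!}\left(-m\Psi_{-m}-W\Psi_{-m-1}\right)=\pm x_0\frac{(-W)^l}{(l-1)!}\Psi_{-l}.
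$$
Thus the Gysin image is the class of $\pm\frac{(-1)^l}{(l-1)!}x_0Q\Psi_{-l}\Omega$. Together with \eqref{trace}, \eqref{cayley} and \eqref{gam}, this proves the formula.

\emph{Step 5: the sign for even $n$.} One example for each $(n,r)$ suffices. Take $F_j=x_j$ for $1\le j<r$, and
$$
F_r=\frac12\Big(x_N^2-x_0^2+\sum_{i=r}^{N-1}(-1)^ix_i^2\Big).
$$
Then \eqref{gen} holds. In the chart $x_0=y_r=1$, the set $\Sigma$ consists of the two points where $x_N=\pm1$ and all the other coordinates vanish. In this chart $\Omega=dy_1\wedge\cdots\wedge dy_{r-1}\wedge dx_1\wedge\cdots\wedge dx_N$. At both points $W_s=x_N$ and $dW_1\wedge\cdots\wedge dW_{s-1}=(-1)^{\frac n2}x_N\Omega$. For $P=Q$ and $k=l=c:=\frac n2+r$, the formula becomes
$$
\int_X\omega_P\wedge\omega_P=\varepsilon(-1)^c\,\frac{(-1)^{\frac n2}(\tpi)^n}{(c-1)!^2}\sum_{z\in\Sigma}P(z)^2.
$$
The quadric $X$ contains a linear space $Z$ of dimension $\frac n2$ defined over $\mathbb R$, so we may choose $P_Z$ real. We have $\int_X[Z]_\prim^2=\frac12(-1)^{\frac n2}(\tpi)^n$. Taking $P=P_Z$ and using Theorem \ref{A}, we get $\varepsilon(-1)^c>0$.
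\end{proof}

\section{Proof of Theorem \ref{B}}

Here $s=2c$. Let $k=q+r$, and let $\Psi$ be as in \eqref{Psi}. By Theorem \ref{A} and Proposition \ref{cup} with $l=c$,
\begin{equation}\label{first}
\int_Z\omega_P=\frac1{(\tpi)^{\frac n2}}\int_X\omega_P\wedge[Z]=(-1)^c\frac{(\tpi)^{\frac n2}}{(k-1)!}\Res(x_0P_Z\Psi_{-c}).
\end{equation}
The coefficient of $dz:=dz_1\wedge\cdots\wedge dz_s$ in $\tau_0$ is $J_Z$. In Proposition \ref{descent} write $\mu\equiv\sum\mu_i\,\iota_idz$ modulo $dx_0$. Since $\beta^c=0$ and $d\mu=0$, comparing the coefficients of $dz$ gives
$$
(-1)^{r+1}x_0P_Z=J_Z+\sum_iW_i\mu_i,\qquad\sum_i\partial_i\mu_i=0.
$$
The denominators of $D_i\Psi$ omit $W_i$, and $W_i\Psi_{-c}-\partial_i\Psi_{1-c}$ is one of its homogeneous components. Hence
$$
\sum_i\Res(\mu_iW_i\Psi_{-c})=\sum_i\Res(\mu_i\,\partial_i\Psi_{1-c})=\sum_i\Res(\partial_ih_i),\qquad h_i:=\mu_i\Psi_{1-c}.
$$
The form $h_i\,\iota_i(dy\wedge dx)$ has $E$-degree and weight $0$. So $(\partial_ih_i)\Omega=d\left(\iota_E\iota_R(h_i\,\iota_i(dy\wedge dx))\right)$ is the differential of a form on $\bP$, and its residue vanishes. We may therefore replace $x_0P_Z$ by $(-1)^{r+1}J_Z$ in \eqref{first}. The theorem follows from \eqref{Psi}, because $k+c-s=q-\frac n2$. \qed

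\section{First applications}

Throughout this section $X$ is as in Theorem \ref{A}.

\begin{cor}\label{hyp}
Let $X=\{F=0\}$ be a hypersurface and $\mathcal G$ a coherent sheaf on $X$. Set $y_1=1$, and let $A,B$ be the blocks of $\sigma$, so that $AB=BA=F$. Define $Q$ by $Q\,dx=\frac2{(n+2)!}\tr(dA\,dB)^{\frac n2+1}$. Then
$$
\ch_{\frac n2}(\mathcal G)_\prim=(-1)^{\frac n2+1}\frac{(\frac n2)!}{\deg(X)}\res\left(\frac{Q\,\Omega}{F^{\frac n2+1}}\right)\in H^n_\dR(X).
$$
In particular this residue is of pure type $(\frac n2,\frac n2)$.
\end{cor}

\begin{proof}
Both $\beta$ and $\kappa\tau_j$ are multiples of $dy_1$, so $\Phi=\frac1c\kappa\tau_0$. Modulo $dy_1$ we have $\tau_0=y_1^cQ\,dx$. Hence $\Phi=\frac1{d_1}y_1^{c-1}Q\,dy_1\wedge dx$, and Theorem \ref{A} applies.
\end{proof}

The trace in \cite[Theorem 1.3]{FK} is $\str\big(\frac{\partial\sigma}{\partial x_0}\cdots\frac{\partial\sigma}{\partial x_{n+1}}\big)$. Our $Q$ is its signed average over all orderings of the variables.

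\begin{cor}\label{ci}
Let $Z=\{f_1=\cdots=f_c=0\}\subseteq X$ be a complete intersection of $\P^N$. Write $W=\sum f_ig_i$, with $g_i$ homogeneous and linear in $y$. Then one can take
$$
\sum_j\tau_ju^j=\prod_{i=1}^c\left(df_i\wedge dg_i-u\deg f_i\right),\qquad J_Z=\det\frac{\partial(f_1,g_1,\ldots,f_c,g_c)}{\partial(z_1,\ldots,z_{2c})}.
$$
\end{cor}

\begin{proof}
Take the Koszul resolution, and let $\sigma$ be the graded tensor product of the factorizations $(f_i,g_i)$. Then $d\sigma+u\Lambda$ is a sum of $c$ commuting terms, and $\str e^{d\sigma+u\Lambda}$ is the product of the corresponding supertraces. If $u$ is given degree $2$, the $i$-th factor is $df_i\wedge dg_i-u\deg f_i$ plus terms of higher degree.
\end{proof}

For $r=1$ this gives $Q=\det\Jac(f_1,g_1,\ldots,f_c,g_c)$ in Corollary \ref{hyp}. We recover \cite[Theorem 1.1]{V1} without the projection to $H^{\frac n2,\frac n2}$, up to a factor $(-1)^{\frac n2}$. Signs of this kind depend on how residues are identified with \v Cech cocycles. Ours are fixed by the topological definition in \S\ref{seccl}.

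Theorem \ref{B} also gives the equations of the Hodge locus to all orders. We parametrize the deformations of $X$ by $W-W'$, where $W'=\sum y_jF'_j$ and $\deg F_j'=d_j$.

\begin{cor}\label{locus}
In the setting of Theorem \ref{B}, the ideal of the Hodge locus of $[Z]$ at $W'=0$ is generated by the convergent power series
$$
\sum_{a\in\N^s}\frac1{(|a|+1)!}\Res\left(J_Z\cdot\mathsf T^a\big(P\,W'^{\,|a|+1}\big)\right),
$$
where $P$ runs over the admissible polynomials of weight $\frac n2-1$.
\end{cor}

\begin{proof}
The ideal is generated by the periods of $F^{\frac n2+1}$ over the parallel transport of $Z$. Up to the factor $(\tpi)^r$, these are the integrals of $P\Omega/(W-W')^{c-1}$ over a fixed compact cycle of $U$. Expanding in $W'$ gives $\sum_i\binom{c+i-2}{i}\int_Z\omega_{PW'^i}$. Now apply Theorem \ref{B} with $q=\frac n2-1+i$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

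Let $\alpha_0:=\sum\bar x_i\,dx_i/\sum|x_i|^2$. Then $\theta=d\alpha_0$ is the Fubini--Study form, with period $\tpi$ on a line. The forms $\beta$ and $\alpha-\alpha_0$ on $M$ descend to $U$, and we define
\begin{equation}\label{Ups}
\Upsilon:=(\alpha-\alpha_0)\wedge\sum_{i+j=c-1}\beta^i\wedge\theta^j.
\end{equation}
On $M$ we have
\begin{equation}\label{Ups2}
\Upsilon=\alpha\wedge\beta^{c-1}-\alpha_0\wedge\theta^{c-1}-d\Big(\alpha\wedge\alpha_0\wedge\sum_{i+j=c-2}\beta^i\wedge\theta^j\Big).
\end{equation}

Write $Z=\sum n_iZ_i$ with $Z_i$ irreducible. By Proposition \ref{cone}, Lemma \ref{tau} and (a), the form $\Theta_Z+\deg(Z)\,\alpha\wedge\beta^{c-1}$ is closed on $M$, and its coboundary is the class of the cone $\widehat Z$. By \eqref{Ups2}, the pair
$$
\left(\deg(Z)\,\theta^c,\ \Theta_Z+\deg(Z)\,\Upsilon\right)
$$
defines a class $\lambda\in H^{2c}(\P^N,\P^N\setminus X)$. We must show that $\lambda=[Z]$. On $\C^{N+1}\setminus0$ we have $\theta^c=d(\alpha_0\wedge\theta^{c-1})$. So by \eqref{Ups2} and Stokes' theorem, $\lambda$ pulls back to $[\widehat Z]$.

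Suppose first that $X$ is the support $|Z|$, as a set. Then the $[Z_i]$ form a basis of $H^{2c}(\P^N,\P^N\setminus X)$, and their pull-backs $[\widehat Z_i]$ are linearly independent. Hence $\lambda=[Z]$.

In general, enlarge the list of equations to $F_1,\ldots,F_{r'}$ by adding generators of the ideal of $|Z|$, and extend each $\sigma$ by Lemma \ref{exist}. We mark the resulting objects with a prime. Then $U$ is the subvariety $y_{r+1}=\cdots=y_{r'}=0$ of $U'$. The fields $E'$ and $R'$ are tangent to this locus, and the new terms of $\kappa'$, $\alpha'$ and $\beta'$ vanish on it. So $\Theta'_Z$ and $\Upsilon'$ restrict to $\Theta_Z$ and $\Upsilon$. Therefore $\lambda$ is the image of $\lambda'=[Z]$ under $H^{2c}(\P^N,\P^N\setminus|Z|)\to H^{2c}(\P^N,\P^N\setminus X)$. \qed

\begin{rmk}\label{rel}
This proof applies without change to $T\times\P^N$, provided that the $Z_i$ dominate $T$ and the $S/I(Z_i)$ have finite graded free resolutions.
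\end{rmk}

\section{Proof of Theorem \ref{D}}

Shrink $T$ so that each $S/I(Z_i)$ is flat over $T$ and has a finite graded free resolution. Now $\bP$, $Y$ and $U$ denote total spaces over $T$. Let $\cB:=T\times\P^N$, $\cB^\circ:=\cB\setminus|Z|$ and $\widetilde Z:=\pi^*Z$. The last is a cycle of codimension $c-1$ in $Y$. Since $\deg(Z)=0$, the form $\Theta_Z$ is closed.

Let $\cP^\bullet$ be the complex with $\cP^i=\Omega_\bP^i((i-c+1)Y)$ for $i\ge c$ and $\cP^i=0$ for $i<c$. The inclusion $\Omega_\bP^{\ge c}(\log Y)\subseteq\cP^\bullet$ is a quasi-isomorphism \cite[II.3.13]{De}. So $\cP^\bullet/\Omega_\bP^{\ge c}$ is quasi-isomorphic to $\Omega_Y^{\ge c-1}[-1]$. As a closed section of $\cP^{2c-1}$, the form $\Theta_Z$ thus has a residue in $\Hip^{2c-2}(Y,\Omega_Y^{\ge c-1})$. We first refine Theorem \ref{C} to this group.

Local cohomology of a vector bundle with supports in $|Z|$ vanishes in degrees less than $c$. Hence $\Hip^{2c}_{|Z|}(\cB,\Omega^{\ge c})$ is the space of closed elements of $H^c_{|Z|}(\cB,\Omega^c)$, and such an element is determined by its germs at the generic points of $|Z|$. This space contains the fundamental class of $Z_i$, whose germ is $\pm\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_c}{f_c}$ for local equations $f_1,\ldots,f_c$ of $Z_i$.

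\begin{prop}\label{filtered}
We have $\res_Y\Theta_Z=\pm[\widetilde Z]$ in $\Hip^{2c-2}(Y,\Omega_Y^{\ge c-1})$, with a sign depending only on $c$.
\end{prop}

\begin{proof}
Add generators of the ideal of $|Z|$ as in \S\ref{secC}, and let $\mathcal C^\bullet:=\pi'_*\cP'^\bullet|_{\cB^\circ}$.

\emph{Step 1: descent to $\cB^\circ$.} Locally over $\cB^\circ$, the pair $(\bP',Y')$ is a product with $(\P^{r'-1},H)$, where $H$ is a hyperplane. For $b\ge1$ there is no nonzero $b$-form on $\P^{r'-1}$ with a pole of order at most $b$ along $H$. So every term of a section of $\mathcal C^\bullet$ contains at least $c$ differentials from the base. The radial vector field of $\P^{r'-1}\setminus H$ vanishes along $H$, so contraction with it preserves $\mathcal C^\bullet$. By Cartan's formula, $\Omega^{\ge c}_{\cB^\circ}\to\mathcal C^\bullet$ is a quasi-isomorphism. Let $\eta\in\Hip^{2c-1}(\cB^\circ,\Omega^{\ge c})$ be the class corresponding to $\Theta_Z'$.

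\emph{Step 2: the coboundary $\cob\eta\in\Hip^{2c}_{|Z|}(\cB,\Omega^{\ge c})$ is $[Z]$.} Discarding the terms with more than $c$ base differentials maps $\mathcal C^\bullet$ to $\Omega^c_{\cB^\circ}\otimes\pi'_*\Omega^{\bullet-c}_{U'/\cB^\circ}$. This complex is an $\cO$-linear resolution of $\Omega^c_{\cB^\circ}[-c]$.

Work in a chart $x_i=1$, and identify $U'$ with $\{W'=1\}$. There $\Theta_Z'=\iota_R\psi$, where $\psi$ is a constant multiple of $\iota_E\Phi_Z'$. By Proposition \ref{descent} and Lemma \ref{tau}, $dW'\wedge\psi=0$. Since $\psi$ has weight $c$, its terms contain at most $c$ factors $dy_j$. Let $\phi$ be the sum of the terms with exactly $c$ such factors. Its coefficients do not depend on $y$, and the image of $\Theta_Z'$ in the resolution above is $\iota_R\phi$.

With $w:=\sum F_j\,dy_j$ we have $w\wedge\phi=0$. Hence $F_j\phi=w\wedge\phi_j$, where $\phi_j$ is the contraction of $\phi$ with $\partial/\partial y_j$. Along the fibres of $\{W'=1\}$ we have $w=0$ and $\iota_Rw=1$, so $F_j\,\iota_R\phi=\phi_j$. This is exact as a relative form, since it has constant coefficients and degree $c-1\ge1$ along the fibres. So the ideal of $|Z|$ kills $\cob\eta$ in local cohomology.

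At the generic point of $Z_i$ we can therefore write $\cob\eta=\rho/(f_1\cdots f_c)$, with $\rho$ regular. Multiplying the equation $d(\cob\eta)=0$ by $f_j$ gives $df_j\wedge\rho\equiv0$ modulo $(f_1,\ldots,f_c)$. Thus $\rho\equiv h\,df_1\wedge\cdots\wedge df_c$, and closedness forces $h|_{Z_i}$ to be constant. So $\cob\eta$ is a linear combination of the $[Z_i]$. By Theorem \ref{C} and Remark \ref{rel}, it is $[Z]$.

\emph{Step 3: passage to $Y$.} Restricting from $\bP'$ to $\bP$, we get $\Theta_Z=\pi^*\eta$ in $\Hip^{2c-1}(\bP\setminus|\widetilde Z|,\cP^\bullet)$. Use Godement resolutions, with total differential $D$. Outside $|\widetilde Z|$ write $\Theta_Z=e+Db$, where $e$ is a cocycle of $\Omega_\bP^{\ge c}$ representing $\pi^*\eta$, and $b$ is a cochain of $\cP^\bullet$. Extend them to cochains $\bar e$ and $\bar b$ on $\bP$. Then $\Theta_Z-\bar e-D\bar b$ defines a class
$$
\lambda\in\Hip^{2c-1}_{|\widetilde Z|}(\bP,\cP^\bullet/\Omega_\bP^{\ge c})=\Hip^{2c-2}_{|\widetilde Z|}(Y,\Omega_Y^{\ge c-1})
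$$
which lifts $\res_Y\Theta_Z$. The connecting map to $\Hip^{2c}_{|\widetilde Z|}(\bP,\Omega_\bP^{\ge c})$ sends $\lambda$ to the class of $-D\bar e$. By Step 2 this is, up to sign, the fundamental class of $\widetilde Z$ in $\bP$. The fundamental class of $\widetilde Z$ in $Y$ has the same image up to sign, as one sees by taking an equation of $Y$ as the first local equation. Finally, the connecting map is injective. Indeed $\Hip^{2c-1}_{|\widetilde Z|}(\bP,\cP^\bullet)=0$, because $\cP^\bullet$ consists of vector bundles in degrees at least $c$ and $\widetilde Z$ has codimension $c$ in $\bP$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{D}.} Put $k=c-1$ and restrict to a polydisc in $T$. By the Lefschetz theorem each $Z_t$ is homologous to zero, so the integral class of $\widetilde Z$ vanishes. Its class in Deligne cohomology therefore comes from $\Hip^{2k-1}(Y,\Omega_Y^{<k})$. By the compatibility of the Deligne class with fundamental classes and Abel--Jacobi maps \cite[\S7]{EV}, we get a $C^\infty$ form $\vartheta$ of degree $2k-1$ on $Y$ with two properties:
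\begin{itemize}
\item $d\vartheta$ lies in $F^k$ and represents $\pm[\widetilde Z]\in\Hip^{2k}(Y,\Omega_Y^{\ge k})$;
\item $\vartheta|_{Y_t}$ modulo $F^k$ represents the Abel--Jacobi invariant of $\widetilde Z_t$.
\end{itemize}
We are free to change $\vartheta$ by any form in $F^k$.

The form $\Theta_Z$ lies in the ideal generated by the $dt_i$. The quasi-isomorphism defining $\res_Y$ holds both for absolute and for relative forms, so it also holds on this ideal. Hence $\res_Y\Theta_Z$ is represented by a closed $C^\infty$ form $\sum dt_i\wedge\psi_i$ in $F^k$, where $\psi_i|_{Y_t}$ represents $\pm(c-1)!\,\res_{Y_t}(P_i\Omega/W^c)$. By Proposition \ref{filtered} we may assume that $d\vartheta=\pm\sum dt_i\wedge\psi_i$. Then each $\vartheta|_{Y_t}$ is closed, and its class lifts the normal function of $\widetilde Z$. By Cartan's formula this lift is holomorphic, with derivative
$$
\pm(c-1)!\sum_idt_i\otimes j_*\pi^*\omega_{P_i}.
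$$
Now $\widetilde Z=j_*\pi^*Z$, and Abel--Jacobi maps commute with correspondences. Applying $(-1)^{r-1}\pi_*j^*$ and using \eqref{cayley}, we obtain the required $\tilde\nu$. \qed

\section{Final remarks}

Let $T$ be a curve in Theorem \ref{D}, and let $\omega$ be a section of $F^pH^n_\dR(X/T)$ with Picard--Fuchs equation $\sum a_i\nabla_t^i\omega=0$. Write $\langle\ ,\ \rangle$ for the cup product. The Abel--Jacobi integral $\langle\tilde\nu,\omega\rangle$ then satisfies
$$
\sum_ia_i\frac{d^i}{dt^i}\langle\tilde\nu,\omega\rangle=\sum_{j<i}a_i\frac{d^{\,i-1-j}}{dt^{\,i-1-j}}\langle\nabla_t\tilde\nu,\nabla_t^j\omega\rangle.
$$
Theorem \ref{D} and Proposition \ref{cup} compute the right hand side from a free resolution, up to a global sign that we have not determined. Such inhomogeneous terms have been obtained for curves on Calabi--Yau threefolds by local analysis along the curves \cite{MW,LLY}.

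Theorem \ref{C} has no hypothesis on $X$, but we have a closed residue formula for periods only on smooth complete intersections, because \S\ref{secper} needs $Y$ to be smooth. Subvarieties of toric varieties are covered by Theorem \ref{C} through a projective embedding. We have not written the result in Cox coordinates, as is done in \cite{V2} for complete intersection cycles. This would require a substitute for $\kappa$ when there are several Euler vector fields.

\end{document}
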